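# Perfect simulation of infinite-range Gibbs measures up to the critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galves, Löcherbach and Orlandi sampled infinite-range Gibbs measures exactly, with bounded expected cost per site, at very high temperature and under a spatial moment condition. We replace both hypotheses by summability of the interaction and of the influences. This covers Dobrushin's uniqueness regime. For every summable Ising ferromagnet on $\mathbb Z^d$, we prove that a translation-equivariant sampler of finite expected cost exists if and only if $\beta<\beta_c$. For ferromagnetic couplings of order $|x|^{-\alpha}$, we show that the error caused by truncation at range $L$ has exact order $L^{d/2-\alpha}$, improving the bound $L^{d-\alpha}$.

## 1. Introduction

### Setting

Let $V$ be a countable metric space with closed balls $\Lambda_i(r)$, and assume $v(r)=\sup_i|\Lambda_i(r)|<\infty$ for all $r$. The main example is $\mathbb Z^d$ with the $\ell^1$ distance. Spins take values in a finite set $A$.

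An interaction is a family of functions $\Phi_B:A^B\to[0,\phi_B]$ indexed by finite sets $B\subset V$. Gibbs measures are defined by the DLR equations for the weight $\exp(-\sum_B\Phi_B)$. The model of [GLO] is
$$V=\mathbb Z^d,\qquad A=\{\pm1\},\qquad \Phi_B=\beta\Big(|J_B|-J_B\prod_{j\in B}\sigma_j\Big),\qquad \phi_B=2\beta|J_B|. \tag{1}$$

Each site carries an independent *seed*, which is a sequence of independent uniform variables. A *sampler* for $\mu$ gives, for each site $i$, an algorithm that reads seeds adaptively, stops almost surely and outputs $X_i$. The **whole field** $(X_i)_{i\in V}$ must have law $\mu$. On $\mathbb Z^d$, a sampler is *equivariant* if it commutes with translations.

Let $\mathcal Q_i$ be the set of sites whose seeds are read to compute $X_i$, and let $N_i\ge|\mathcal Q_i|$ be the number of steps. A step is an arithmetic operation, a lookup, an evaluation of one $\Phi_B$, or (as in [GLO]) a draw from a prescribed discrete distribution.

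### Previous results

Galves, Löcherbach and Orlandi [GLO] obtain $\sup_iEN_i<\infty$ for (1) when $\beta$ is small and
$$\sup_i\sum_k|\Lambda_i(k)|\sum_{B\ni i,\ B\subset\Lambda_i(k),\ B\not\subset\Lambda_i(k-1)}|J_B|<\infty. \tag{2}$$
They also couple the measure with its finite-range truncation. The error is bounded by a constant times the $\ell^1$ norm of the discarded couplings. For pair couplings of order $|x|^{-\alpha}$, condition (2) means $\alpha>2d$, and the error bound is $O(L^{d-\alpha})$.

The best later results known to us are the following.

- The method was extended to general spins in [GGLO] and optimized by De Santis and Lissandrelli [DL]. The optimized criterion still requires small $\beta$ and, for power laws, $\alpha>2d$.
- Faipeur [F] proved that the coding radius has tail $O(r^{d-\alpha})$, again for $\alpha>2d$ and small $\beta$.
- Harel and Spinka [HS] constructed finitary codings for long-range ferromagnets throughout the uniqueness regime. They bound the tail of the coding radius by the finite-volume magnetization. For power laws this is at least of order $r^{d-\alpha}$, so it cannot give finite expected cost when $\alpha\le2d$.
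- For finite range on $\mathbb Z^d$, samplers are known for the subcritical Ising model [BS] and under strong spatial mixing [S, AJ].
- On graphs of maximum degree $\Delta$, Liu, Wang and Yin [LWY] give a local Ising sampler when $e^{-2|\beta|}>1-1/(2\Delta)$. For large $\Delta$ this is about a quarter of the tree uniqueness range. Constant-time exact sampling up to uniqueness is discussed as an open problem in [CCLZ].

### New results

For a nonnegative matrix $M$ indexed by $V$, put
$$\|M\|=\sup_i\sum_jM_{ij},\qquad \operatorname{tail}_M(r)=\sup_i\sum_{j\notin\Lambda_i(r)}M_{ij}.$$
Call $M$ *tight* if $\|M\|<\infty$ and $\operatorname{tail}_M(r)\to0$. A translation-invariant matrix is tight exactly when its rows are summable.

A *pinning* $\tau$ assigns spins to finitely many sites; the other sites are *free*. Fix a Gibbs measure $\mu$. If $i$ is free, let $p_i(\tau)\in\mathbb R^A$ be the law of $\sigma_i$ under $\mu(\cdot\mid\tau)$. Write $|\cdot|$ for the $\ell^1$ norm on $\mathbb R^A$, and define
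$$K_{ij}=\sum_{B\ni i,j}\phi_B,\qquad \Psi_{ij}=\sup\{|p_i(\tau)-p_i(\tau')|:\tau=\tau'\text{ off }j\},\qquad\Psi_{ii}=0.$$

**Theorem 1.** Suppose $K$ and $\Psi$ are tight.

(a) The Gibbs measure is unique and has a sampler with $\sup_iEN_i<\infty$. The sampler is equivariant if $\Phi$ is translation invariant on $\mathbb Z^d$.

(b) If $\operatorname{tail}_K(r)=O(r^{-s})$ for some $s>0$, then $\sup_iE|\mathcal Q_i\setminus\Lambda_i(r)|=O(r^{-s})$.

(c) Let $\Phi^L$ keep only the terms of diameter at most $L$, and put $\varepsilon_L=\sup_i\sum_{B\ni i,\ \operatorname{diam}B>L}\phi_B$. There are $L_0$ and $C$ such that, for $L\ge L_0$, the interaction $\Phi^L$ has a unique Gibbs measure $\mu^L$. These measures have samplers $X^L$ on the same seeds, with expected cost bounded uniformly in $L$, and
$$\sup_iP\big(X^{L'}_i\ne X_i\text{ for some }L'\ge L\big)\le C\varepsilon_L .$$

All constants depend only on $|A|$ and on upper bounds for $v(\cdot)$, $\|K\|$, $\|\Psi\|$ and the two tail functions.

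**Corollary 2.** Theorem 1 applies in the following cases.

(i) $K$ is tight and Dobrushin's uniqueness condition holds. For (1), Dobrushin's condition follows from
$$\beta\sup_i\sum_{B\ni i}(|B|-1)|J_B|<1. \tag{3}$$

(ii) Ising models on finite graphs of maximum degree $\Delta$, with couplings in $[-\beta,\beta]$, fields in $[-h_0,h_0]$, and $(\Delta-1)\tanh\beta<1$. The expected cost per site is bounded in terms of $\Delta,\beta,h_0$ alone.

The smallness condition of [GLO] implies (3), as shown in Section 6. Condition (2) implies that $K$ is tight if the interaction is translation invariant or $|B|$ is bounded. For inhomogeneous interactions with unbounded $|B|$, tightness is an additional uniformity assumption.

Now let $J\ge0$ be even and summable on $\mathbb Z^d$, with $J(0)=0$. Consider the ferromagnet with weight
$$\exp\Big(\beta\sum_{\{x,y\}}J(x-y)\sigma_x\sigma_y+\sum_xh_x\sigma_x\Big).$$
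Let $\beta_c\in(0,\infty]$ be its true critical point, the threshold for spontaneous magnetization.

**Theorem 3.**

(a) If $\beta<\beta_c$, Theorem 1 applies for every bounded field $h$.

(b) If $h=0$ and $\beta\ge\beta_c$, no Gibbs measure has an equivariant sampler with $E|\mathcal Q_0|<\infty$.

(c) If $h=0$ and $0<\beta<\beta_c$, every equivariant sampler with $E|\mathcal Q_0|<\infty$ satisfies $E|\mathcal Q_0\setminus\Lambda_0(r)|\ge c_0\sum_{|x|>2r}J(x)$ for some $c_0>0$ and all $r$. Thus the rate in Theorem 1(b) is optimal.

Let $\bar d(\mu,\nu)$ be the infimum of $\sup_iP(X_i\ne Y_i)$ over all couplings of $\mu$ and $\nu$.

**Theorem 4.** Let $h=0$ and $0<\beta<\beta_c$. For every $L\ge1$, the measures $\mu$ and $\mu^L$ have equivariant samplers $X,Y$ on common seeds such that
$$P(X_0\ne Y_0)\le C\Big(\sum_{|x|>L}J(x)^2\Big)^{1/2}.$$
Here $C$ does not depend on $L$. The expected costs are finite, but may depend on $L$. If $J(x)\asymp|x|^{-\alpha}$ with $\alpha>d$, then
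$$\bar d(\mu,\mu^L)\asymp L^{d/2-\alpha}.$$

The constants in our cost bounds are very large, and we make no claim of practical efficiency.

### Method and credit

We write an equation for the conditional marginals $p_i$ by revealing spins outside a ball, as in [AJ]. It contracts because the total influence from outside the ball is small; compare [CFGZZ]. We then subtract a deterministic local approximation and estimate only the remainder. The recursion for the remainder branches according to the total influence, rather than the number of sites involved. This is the main new step.

Related devices are the von Neumann–Ulam scheme, linearization around a coarse estimate [GDMMV], and the recursive unbiased estimators of [LWYZZ]. Our rejection step is of the kind used in [LWY]. We assemble the field by the random-order method of Nguyen and Onak [NO].

## 2. Preliminaries

Let $H_r$ be the matrix with entries $1\{j\in\Lambda_i(r)\}$.

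**Lemma 5.** The class of tight matrices contains each $H_r$. It is closed under sums, products, $M\mapsto e^M$, and $M\mapsto\sum_{n\ge0}M^n$ when $\|M\|<1$. The same holds for the subclass with tails $O(r^{-s})$.

*Proof.* The triangle inequality gives
$$\operatorname{tail}_{MM'}(2r)\le\operatorname{tail}_M(r)\|M'\|+\|M\|\operatorname{tail}_{M'}(r),\qquad \operatorname{tail}_{M^n}(r)\le n\|M\|^{n-1}\operatorname{tail}_M(r/n).$$
Sum the second bound over $n$ with the appropriate weights, using dominated convergence. ∎

Put $c=e^{-\|K\|}/|A|$. Every single-site conditional probability is at least $c$, and this remains true if terms are dropped from $\Phi$.

If two energies on a finite set differ by a function of oscillation at most $u$, their Gibbs laws differ by at most $u$ in $\ell^1$. This follows by differentiating along the linear interpolation.

A *kernel* $k$ assigns a probability vector $k_i(\tau)$ to each pinning $\tau$ and free site $i$. Put $\|k-k'\|=\sup_{i,\tau}|k_i(\tau)-k_i'(\tau)|$. From here to the end of Section 5, $K$ and $\Psi$ are tight.

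**Lemma 6.** For every $\epsilon>0$ there are $\ell$ and a kernel $\hat p$ with entries at least $c$ and $\|\hat p-p\|\le\epsilon$, such that $\hat p_i(\tau)$ is computed in boundedly many steps from $\tau$ on $\Lambda_i(\ell)$.

*Proof.* Fix $a_0\in A$ and $\ell>\ell_0$. Let $\tau'$ equal $\tau$ on $\Lambda_i(\ell_0)$, equal $a_0$ on the rest of $\Lambda_i(\ell)$, and be free elsewhere. Consider the Gibbs law on the free sites of $\Lambda_i(\ell_0)$ with boundary condition $\tau'$, keeping only the terms $B\subset\Lambda_i(\ell)$. Let $\hat p_i(\tau)$ be its marginal at $i$.

We have $|p_i(\tau)-p_i(\tau')|\le\operatorname{tail}_\Psi(\ell_0)$. By the DLR equations, $|p_i(\tau')-\hat p_i(\tau)|\le v(\ell_0)\operatorname{tail}_K(\ell-\ell_0)$. Choose $\ell_0$ large, and then $\ell$ large. ∎

Fix a total order on $V$, lexicographic on $\mathbb Z^d$. To *fill* a finite set $W$ using $k$, visit its sites in order and pin each free site $j$ to a spin drawn from $k_j(\text{current pinning})$. Let $T_W^kf(\tau)$ be the expected value of $f$ after filling $W$, starting from $\tau$. Filling with $p$ produces the marginal of $\mu(\cdot\mid\tau)$ on $W$.

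Write $W^{<j}$ and $W^{>j}$ for the sites of $W$ before and after $j$. Telescoping gives
$$T^k_W-T^{k'}_W=\sum_{j\in W}T^k_{W^{<j}}\big(T^k_{\{j\}}-T^{k'}_{\{j\}}\big)T^{k'}_{W^{>j}}. \tag{4}$$
Hence, if $|f|\le1$,
$$|T_W^kf-T_W^{k'}f|\le\sum_{j\in W}\sup_\tau|k_j(\tau)-k_j'(\tau)|. \tag{5}$$
Finally, if the entries of $z\in\mathbb R^A$ sum to zero, splitting $z$ into positive and negative parts gives
$$\Big|\sum_az(a)f(a)\Big|\le\tfrac12|z|\max_{a,a'}|f(a)-f(a')|. \tag{6}$$

## 3. A contracting equation for the marginals

Choose $r$ with $\operatorname{tail}_\Psi(r)\le1/8$. Fix a site $i$ and write $\Lambda=\Lambda_i(r)$. We usually suppress $i$ from the notation; all estimates are uniform in $i$.

Let $g$ be the marginal at $i$ of the finite-volume Gibbs law on the free sites of $\Lambda$. It is a function of $\tau$ on $\Lambda$ and of a full configuration outside $\Lambda$. By DLR, $p_i(\tau)=\mu(g\mid\tau)$.

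### Local expansion of $g$

One can draw from $g$ by repeating the following round until a proposal is accepted.

1. Independently *mark* each $B$ that meets $\Lambda$, with probability $1-e^{-\phi_B}$.
2. Propose uniform spins on the free sites of $\Lambda$.
3. Let each marked $B$ veto the proposal independently, with probability $(1-e^{-\Phi_B})/(1-e^{-\phi_B})$. Accept if there is no veto.

A proposal is accepted with probability $\prod_Be^{-\Phi_B}$, so the output has the correct law. A round has no marks with probability at least $\pi=e^{-v(r)\|K\|}$, and such a round always accepts.

Let $\omega$ be the list of the marked families in all rounds before the first unmarked round. It takes countably many values, and its law $(w_\omega)$ does not depend on the spins. Let $W_\omega$ be the union of the sets in $\omega$, with $\Lambda$ removed. Let $g_\omega$ be the law of the output at $i$ given $\omega$. Then
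$$g=\sum_\omega w_\omega g_\omega,$$
and $g_\omega$ depends only on the sites of $\Lambda\cup W_\omega$. Summing over rounds,
$$P(B\text{ occurs in }\omega)\le\phi_B/\pi,\qquad P(j\in W_\omega)\le\Gamma_{ij},\qquad\Gamma:=\pi^{-1}H_rK. \tag{7}$$
The matrix $\Gamma$ is tight. The number of steps needed to draw from $g_\omega$ is bounded by a function of $\omega$ whose mean under $w$ is bounded.

For $R\ge r$, let $\mathcal N_R$ consist of the lists with at most $R$ rounds whose sets all lie in $\Lambda_i(R)$. Its cardinality is bounded in terms of $R$. Put
$$\eta(R)=\sup_i\sum_{\omega\notin\mathcal N_R}w_\omega(1+|W_\omega|).$$
For any $R_0$,
$$\eta(R)\le(1+v(R_0))\big((1-\pi)^R+\operatorname{tail}_\Gamma(R)\big)+\operatorname{tail}_\Gamma(R_0).$$
Thus $\eta(R)\to0$. Fix $R$ so that $\eta=\eta(R)$ satisfies
$$(2+\|\Psi\|)\eta\le1/8,\qquad \eta\le c/16, \tag{8}$$
and put $n=v(R)$.

Merge the lists in $\mathcal N_R$ into one term, indexed by $0$:
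$$w_0=\sum_{\omega\in\mathcal N_R}w_\omega,\qquad g_0=w_0^{-1}\sum_{\omega\in\mathcal N_R}w_\omega g_\omega,\qquad W_0=\Lambda_i(R)\setminus\Lambda.$$
From now on, $\omega$ ranges over $0$ and the lists outside $\mathcal N_R$. Define a map on kernels by
$$\mathcal F(k)_i=\sum_\omega w_\omega T^k_{W_\omega}g_\omega .$$
By DLR, the kernel of every Gibbs measure for $\Phi$ is a fixed point of $\mathcal F$.

### Contraction

For $j\in W_0$ put $f^k_j=w_0T^k_{W_0^{>j}}g_0$. This is defined on pinnings that leave $i$ free and pin $W_0^{<j}\cup\{j\}$. Let $b_j(k)$ be the supremum of $|f_j^k(\tau)-f_j^k(\tau')|$ over such pinnings that differ only at $j$. By (5),
$$\sum_jb_j(k)\le\sum_jb_j(p)+2n^2\|k-p\|. \tag{9}$$
Apply (4) and (6) to the term $\omega=0$, and (5) to the other terms. This gives
$$|\mathcal F(k)_i-\mathcal F(k')_i|\le\Big(\tfrac12\sum_jb_j(k')+\eta\Big)\|k-k'\|. \tag{10}$$

**Lemma 7.** We have $\sum_jb_j(p)\le1/4$. Consequently $\|\mathcal F(k)-p\|\le\frac14\|k-p\|$ for every kernel $k$.

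*Proof.* On the domain of $f_j^p$, the equation $\mathcal F(p)=p$ reads
$$f_j^p=p_i-\sum_{\omega\ne0}w_\omega T^p_{W_\omega}g_\omega.$$
Changing the spin at $j$ changes $p_i$ by at most $\Psi_{ij}$.

If $j\in W_\omega$, it changes $T^p_{W_\omega}g_\omega$ by at most $2$. Otherwise $g_\omega$ does not depend on $j$, and the kernel used at each $l\in W_\omega$ changes by at most $\Psi_{lj}$. In that case (5) bounds the change by $\sum_{l\in W_\omega}\Psi_{lj}$.

Summing over $j\in W_0$ gives
$$\sum_jb_j(p)\le\operatorname{tail}_\Psi(r)+(2+\|\Psi\|)\eta\le1/4.$$
The second claim follows from (10) and (8). ∎

So $p$ is the only fixed point of $\mathcal F$. A measure is determined by its kernel, so the Gibbs measure is unique.

## 4. Exact draws from conditional marginals

Take any $0<\delta\le c/(16n^2)$. Choose $\hat p$ and $\ell$ from Lemma 6 with $\|\hat p-p\|\le c\delta/8$. Put $\hat b_j=b_j(\hat p)$. By (9), $\sum_j\hat b_j\le1/2$.

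Choose $R'\ge R$ with $\eta(R')\le c\delta/16$. Call a list *far* if it is not in $\mathcal N_{R'}$. Define $\rho$ by
$$\mathcal F(\hat p)_i-\hat p_i=\rho+\sum_{\omega\text{ far}}w_\omega\big(T^{\hat p}_{W_\omega}g_\omega-\hat p_i\big). \tag{11}$$
Thus $\rho$ is the sum of the boundedly many remaining terms of the same form. Both $\rho(\tau)$ and the numbers $\hat b_j$ can be computed in boundedly many steps. The entries of $\rho$ sum to zero, and by Lemma 7,
$$|\rho|\le\tfrac54\|\hat p-p\|+2\eta(R')\le 3c\delta/8.$$

Let $\mathbf e_a$ be the unit vector at $a$, and let $\tau^{j\to a}$ be $\tau$ with $j$ pinned to $a$. For $I\subset W_\omega$ put
$$\theta_\omega(I)=\delta^{|I|}(1-\delta)^{|W_\omega|-|I|}.$$

**Procedure $\mathrm{Err}(i,\tau)$.** Choose at most one of the following moves, with the stated probabilities. Return $0$ if none is chosen. Every recursive call uses fresh randomness, and pins added during a call are discarded when it returns.

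- **(A)** With probability $3/8$, return $8\rho(\tau)/(3c\delta)$.

- **(B)** For each far $\omega$, with probability $2w_\omega/(c\delta)$: fill $W_\omega$ using $\hat p$, draw $a$ from $g_\omega$, and return $\frac12(\mathbf e_a-\hat p_i(\tau))$.

- **(C)** For each $j\in W_0$, with probability $\hat b_j\theta_0(\{j\})/(2\delta)$: if $j$ is pinned, return $0$. Otherwise fill $W_0^{<j}$ using $\hat p$ to obtain a pinning $\xi$, compute $z=\mathrm{Err}(j,\xi)$, and return
$$\frac2{\hat b_j}\sum_az(a)f_j^{\hat p}(\xi^{j\to a}).$$

- **(D)** For each $\omega$ and nonempty $I\subset W_\omega$, where $|I|\ge2$ is required if $\omega=0$, with probability $2w_\omega\theta_\omega(I)/(c\delta)$: fill $W_\omega$ using $\hat p_j+c\,\mathrm{Err}(j,\cdot)$ at the sites $j\in I$ and $\hat p_j$ elsewhere, and draw $a$ from $g_\omega$. Independently, starting again from $\tau$, fill $W_\omega$ using $\hat p$ and draw $a'$ from $g_\omega$. Return $\frac12(\mathbf e_a-\mathbf e_{a'})$.

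**Procedure $\mathrm{Draw}(i,\tau)$.** With probability $1-\delta$, draw a spin from $\hat p_i(\tau)$. Otherwise draw it from $\hat p_i(\tau)+c\,\mathrm{Err}(i,\tau)$.

**Proposition 8.** Both procedures are well defined, and $\mathrm{Draw}(i,\tau)$ has law $p_i(\tau)$. Before $\tau$ is inspected, its random choices determine a finite set $S_i$ outside which $\tau$ is not read, and a bound $Z_i$ on the number of steps. They satisfy
$$\sup_iEZ_i<\infty,\qquad P(j\in S_i)\le Q_{ij},$$
where $Q$ is tight. If $K$ has tails $O(r^{-s})$, so does $Q$.

*Proof.* **Termination.** Say that a move (C) has the child $j$, and a move (D) has the children $I$. The sum of probability times number of children is at most $1/4$ over the moves (C). Over the moves (D) it is at most
$$\frac2{c\delta}\Big(n^2\delta^2+\sum_{\omega\ne0}w_\omega\delta|W_\omega|\Big)\le\frac18+\frac18.$$
For $\omega=0$ we used $|I|\le|I|(|I|-1)$ when $|I|\ge2$.

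The four kinds of move therefore have total probability at most $\frac38+\frac18+\frac14+\frac14=1$, and the mean number of children is at most $1/2$.

The move probabilities do not depend on $\tau$. We may thus generate the entire tree of moves first, including children that will be skipped because they are pinned. This tree has expected size at most $2$.

By induction up the tree, using (6) for (C), every returned vector has zero sum and norm at most $1$. Since $\hat p\ge c$, each $\hat p_j+c\,\mathrm{Err}(j,\cdot)$ is a probability vector.

**Correctness.** Put $m_j(\tau)=E\,\mathrm{Err}(j,\tau)$. The law of Draw is the kernel $k=\hat p+c\delta m$. Let $k^I$ equal $\hat p+cm$ at the sites of $I$, and $\hat p$ elsewhere. Since $k=(1-\delta)\hat p+\delta(\hat p+cm)$,
$$T^k_{W_\omega}=\sum_{I\subset W_\omega}\theta_\omega(I)T^{k^I}_{W_\omega}.$$
Hence
$$\mathcal F(k)_i-\hat p_i=\big(\mathcal F(\hat p)_i-\hat p_i\big)+\sum_\omega\sum_{I\ne\emptyset}w_\omega\theta_\omega(I)\big(T^{k^I}_{W_\omega}-T^{\hat p}_{W_\omega}\big)g_\omega. \tag{12}$$

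Now compute $c\delta m_i$ by conditioning on the first move. The randomness of each recursive call is independent of its argument.

- Moves (A) and (B) contribute the right side of (11).
- Move (C) at $j$ contributes the term of (12) with $\omega=0$ and $I=\{j\}$, by (4). If $\hat b_j=0$, that term vanishes.
- Moves (D) contribute all the remaining terms.

Thus $c\delta m_i=\mathcal F(k)_i-\hat p_i$, which says that $k=\mathcal F(k)$. Lemma 7 gives $k=p$.

**Locality and cost.** A given list $\omega\ne0$ is used by a move with probability at most
$$4w_\omega/(c\delta). \tag{13}$$
Let $M_{ij}$ be the probability that a move at $i$ has the child $j$. Then $\|M\|\le1/2$. By (7) and (13), $M\le H_R+\frac4{c\delta}\Gamma$.

Apart from recursive calls, a move at $i$ reads only within distance $\ell$ of $\Lambda_i(R')\cup W_\omega$, where $\omega$ is the list it uses, if any. Let $S_i$ be the union of these neighbourhoods over the tree. Summing over generations, we can take
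$$Q=\Big(\sum_{u\ge0}M^u\Big)\Big(H_{R'}+\frac4{c\delta}\Gamma\Big)H_\ell.$$
Lemma 5 gives the claims about $Q$.

The cost of one move is bounded by a constant times the sum of $1+|W_\omega|$ and the cost of drawing from $g_\omega$. By (7) and (13), this has bounded mean. Summing over the tree bounds $EZ_i$. ∎

Conversely, any procedure with the properties in Proposition 8 forces $\Psi\le2Q$. So when $K$ is tight, tightness of $\Psi$ is necessary and sufficient for such a Kalikow-type decomposition of all conditional marginals.

## 5. Proof of Theorem 1

Split the seed at $i$ into a uniform time $t_i\in[0,1]$ and independent randomness for one call of Draw, including all its recursive calls. Define
$$X_i=\mathrm{Draw}\big(i,\ (X_j)_{j\in S_i,\ t_j<t_i}\big). \tag{14}$$

Call $i_0,\dots,i_u$ a *descending path* if $i_{m+1}\in S_{i_m}$ and $t_{i_{m+1}}<t_{i_m}$ for all $m<u$. Its sites are distinct. By independence, a given sequence is a descending path with probability at most
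$$\frac{Q_{i_0i_1}\cdots Q_{i_{u-1}i_u}}{(u+1)!}. \tag{15}$$
This event is independent of the Draw randomness at $i_u$.

The expected number of descending paths from $i$ is therefore at most $e^{\|Q\|}$. So (14) terminates, and $EN_i\le Ce^{\|Q\|}\sup_jEZ_j$. Every site read belongs to $S_l$ for the endpoint $l$ of some descending path from $i$. Hence
$$P(j\in\mathcal Q_i)\le(e^Q)_{ij}.$$
With Lemma 5, this gives the estimates in (a) and (b).

To identify the law, condition on $t=(t_i)$. For finite $U$, define $(X^U_i)_{i\in U}$ by (14), pinning only sites of $U$. By Proposition 8 and the chain rule, $X^U$ has law $\mu_U$, the marginal of $\mu$ on $U$. Also $X^U_i=X_i$ as soon as $U\supset\mathcal Q_i$. Thus $X$ has law $\mu$, **even conditionally on $t$**. In the translation-invariant case, all choices can be made in coordinates relative to $i$. This proves (a) and (b).

For (c), repeat the expansion of Section 3 for $\Phi^L$, keeping the same bounds $\phi_B$ and the same parameters. The weights $w_\omega$ and the sets $W_\omega$ do not change. The function $g_\omega$ changes only if $\omega$ contains a set of diameter greater than $L$.

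For $L\ge2R'$, therefore, $g_0$, $b_j(\cdot)$, $\rho$ and all move probabilities are unchanged. The proof of Proposition 8 shows that the law of the modified Draw is a fixed point of the modified map $\mathcal F^L$.

Let $p^L$ be the kernel of any Gibbs measure for $\Phi^L$. Truncation changes $g$ by at most $v(r)\varepsilon_L$, so $\|p^L-\mathcal F(p^L)\|\le v(r)\varepsilon_L$. Lemma 7 gives
$$\|p^L-p\|\le\tfrac43v(r)\varepsilon_L.$$
This tends to zero, because $\varepsilon_L\le\operatorname{tail}_K(L/2)$. By (9), $\sum_jb_j(p^L)\le1$ for large $L$. Then (10), applied to $\mathcal F^L$, shows that $p^L$ is its only fixed point. Hence $\mu^L$ is unique, and (14) samples it with the same trees and the same cost bounds.

Call a site *bad* if its tree uses a list containing a set of diameter greater than $L$. By (7) and (13), this has probability at most $8v(r)\varepsilon_L/(c\delta\pi)$. If no descending path from $i$ ends at a bad site, then $X_i^{L'}=X_i$ for all $L'\ge L$. A union bound using (15) proves (c). ∎

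## 6. Proof of Corollary 2

If $j$ is free in $\tau$, then $p_i(\tau)$ is a mixture of the vectors $p_i(\tau^{j\to a})$. To bound $\Psi_{ij}$, it therefore suffices to compare pinnings that both pin $j$.

**(i)** Let $C=(C_{ij})$ be Dobrushin's matrix: $C_{ij}$ is the largest total variation change in the single-site specification at $i$ caused by changing $\sigma_j$. We have $C\le K$, and $\|C\|<1$ by hypothesis.

We use Dobrushin's comparison theorem [Ge, Theorem 8.20]. Suppose one quasilocal specification has Dobrushin matrix at most $C$, and a second differs from it at each site $l$ by at most $b_l$ in total variation. Then the marginals at $i$ of their Gibbs measures differ by at most $\sum_{u\ge0}(C^ub)_i$ in total variation.

Apply this on the free sites to $\mu(\cdot\mid\tau)$ and $\mu(\cdot\mid\tau')$, with $b_l=C_{lj}$. We get $\Psi\le2\sum_{u\ge1}C^u$, which is tight by Lemma 5. For (1), the Lipschitz bound for $\tanh$ gives $C_{ij}\le\beta\sum_{B\ni i,j}|J_B|$ for $j\ne i$. So (3) suffices.

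**(ii)** Absorb pinned spins into the fields, and put $\lambda_i=\operatorname{artanh}\langle\sigma_i\rangle$. Switching $\sigma_i$ one incident edge at a time gives Weitz's recursion [W]:
$$\lambda_i=h_i+\sum_{l\sim i}\operatorname{artanh}(\tanh J_{il}\tanh\lambda_l').$$
Here $\lambda_l'$ is computed with $i$ deleted and with the fields shifted by amounts depending only on the couplings. Each summand is $(\tanh\beta)$-Lipschitz in $\lambda'_l$. By induction,
$$|\operatorname{Cov}(\sigma_i,\sigma_j)|\le|\partial\lambda_i/\partial h_j|\le\sum_\gamma(\tanh\beta)^{|\gamma|},$$
where $\gamma$ runs over self-avoiding paths from $i$ to $j$.

Changing a pin at $j$ from $-$ to $+$ changes $p_i$ by $2|\operatorname{Cov}(\sigma_i,\sigma_j)|/\operatorname{Var}\sigma_j$, and $\operatorname{Var}\sigma_j\ge2c$. At most $\Delta(\Delta-1)^{u-1}$ paths of length $u$ start at $i$. Hence $\Psi$ is tight, uniformly over the graphs. ∎

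**Comparison with [GLO].** Their algorithm requires $\sup_im_i<1$, where $m_i=\sum_{k\ge1}|\Lambda_i(k)|\lambda_i(k)$ in their notation. Put $s_k=\beta\sum_{B\ni i,\,B\not\subset\Lambda_i(k)}|J_B|$. Their definition of $\lambda_i(k)$ gives
$$m_i\ge1-e^{-2s_0}+\sum_{j\ne i}\big(1-e^{-s_{|j-i|-1}}\big).$$
Since $s\le e^{s_0}(1-e^{-s})$ for $0\le s\le s_0$, and $m_i<1$,
$$\beta\sum_{B\ni i}(|B|-1)|J_B|\le\sum_{j\ne i}s_{|j-i|-1}\le e^{s_0}(m_i-1+e^{-2s_0})\le m_i.$$
Thus their condition implies (3).

## 7. Proof of Theorem 3

Let $G(x,y)=G(x-y)$ be the zero-field two-point function with free boundary conditions, and put $\chi=\sum_xG(x)$. Besides the Griffiths inequalities, we use four known results. The last three concern finite ferromagnets, and a semicolon denotes covariance.

- **Sharpness** [ABF, DT]: $\chi<\infty$ for $\beta<\beta_c$.
- **Ding–Song–Sun** [DSS]: for any field $h$ and any field $h'\ge0$,
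$$\langle\sigma_i\rangle_{h+h'}-\langle\sigma_i\rangle_{h-h'}\le\langle\sigma_i\rangle_{h'}-\langle\sigma_i\rangle_{-h'}.$$
- **GHS** [GHS]: $\langle\sigma_y;\sigma_z\rangle_h\le\langle\sigma_y\sigma_z\rangle_0$ for $h\ge0$.
- **Lebowitz** [Le]: in zero field,
$$\langle\sigma_w\sigma_x;\sigma_y\sigma_z\rangle\le\langle\sigma_w\sigma_y\rangle\langle\sigma_z\sigma_x\rangle+\langle\sigma_w\sigma_z\rangle\langle\sigma_y\sigma_x\rangle.$$

By DLR and summability of $J$, every zero-field Gibbs measure $\nu$ satisfies
$$\log\nu_U(\sigma)=\beta\sum_{\{x,y\}\subset U}J(x-y)\sigma_x\sigma_y-\log Z_U+o(|U|) \tag{16}$$
along growing cubes $U$, uniformly in $\sigma$. Here $Z_U$ is the free partition function.

**(a)** Let $\mu$ be a limit point of the finite-volume measures with free boundary conditions and field $h$. It is a Gibbs measure. In each finite volume, absorb the pinned spins other than $j$ into the field. Apply the Ding–Song–Sun inequality with $h'=s1_{\{j\}}$, and let $s\to\infty$. Using Griffiths' inequality and passing to the limit, we get
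$$\Psi_{ij}\le2G(i-j).$$
Thus Theorem 1 applies whenever $\chi<\infty$, and in particular for $\beta<\beta_c$.

**(b) and (c)** We adapt arguments from [BS]. Suppose a Gibbs measure $\nu$ has an equivariant sampler with $E|\mathcal Q_0|<\infty$. Put $q(y)=P(y\in\mathcal Q_0)$.

Take independent seed fields $\zeta,\zeta'$. Let $\zeta''$ equal $\zeta$ on $\mathcal Q_0(\zeta)$ and $\zeta'$ elsewhere. The event $\{\mathcal Q_0=S\}$ depends only on the seeds in $S$, so $\zeta''$ has the same law as $\zeta$. Moreover $X_0(\zeta'')=X_0(\zeta)$, and $X_x(\zeta'')=X_x(\zeta')$ unless $\mathcal Q_0(\zeta)$ meets $\mathcal Q_x(\zeta')$. Hence
$$|\operatorname{Cov}_\nu(\sigma_0,\sigma_x)|\le2\sum_yq(y)q(y-x). \tag{17}$$

For $\beta<\beta_c$, the left side equals $G(x)$, which is at least $\tanh(\beta J(x))$. The sum of the right side over $|x|>2r$ is at most $4E|\mathcal Q_0|\,E|\mathcal Q_0\setminus\Lambda_0(r)|$. This proves (c).

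Next, $\chi=\infty$ for all $\beta\ge\beta_c$. For $\beta>\beta_c$, finiteness would imply uniqueness, by the proof of (a). For $\beta=\beta_c$, let $\chi_U$ be the largest row sum of the two-point matrix in the finite volume $U$. Lebowitz's inequality gives $d\chi_U/d\beta\le\|J\|_1\chi_U^2$ almost everywhere. So $1/\chi$ is Lipschitz in $\beta$, and it vanishes at $\beta_c$.

Now let $\beta\ge\beta_c$, and let $m^*$ be the magnetization of the plus state $\mu^+$. If $m^*=0$, the Gibbs measure is unique. Then (17) gives $\chi\le2(E|\mathcal Q_0|)^2$, a contradiction.

If $m^*>0$, flip all spins if necessary so that $\nu(\sigma_0)\le0$. Let $X_i^+$ equal $X_i$ when $\mathcal Q_i\subset\Lambda_i(r)$, and $1$ otherwise. Then $X_i^+\ge X_i$, and $X_i^+$ depends only on the seeds in $\Lambda_i(r)$. For large $r$, its mean is at most $m^*/4$.

Let $\mathcal E_U$ be the event that the average spin in $U$ is at least $m^*/2$. Hoeffding's inequality on each residue class modulo $2r+1$ gives $\nu(\mathcal E_U)\le e^{-c_1|U|}$ for some $c_1>0$ and all large cubes. On the other hand, $\mu^+(\mathcal E_U)\ge m^*/2$, because the average spin is at most $1$ and has mean $m^*$. So (16) gives $\nu(\mathcal E_U)\ge e^{-o(|U|)}$, a contradiction. ∎

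## 8. Proof of Theorem 4

Put $J^>(x)=J(x)1\{|x|>L\}$. We may assume $J^>\ne0$. The truncated model has two-point function $G^L\le G$, so Theorem 1 applies to it for every $L$.

We interpolate using the couplings $J-(1-u)J^>$ for $0\le u\le1$. Derivatives in $u$ are taken in finite volume and integrated before passing to the limit. Lebowitz's inequality gives the upper bound in
$$2c\beta J^>\le G-G^L\le\beta\,G*J^>*G. \tag{18}$$
For the lower bound at $x\ne0$, every term of the derivative is nonnegative by Griffiths' inequality. The term of the edge $\{0,x\}$ is at least $\beta J^>(x)(1-G(x)^2)$, and $G(x)\le1-2c$.

### Upper bound

We realize an entropy–transport inequality of Marton's type [M, CCR] by the samplers themselves.

Construct samplers $X$ for $\mu$ and $Y$ for $\mu^L$ as in Sections 4 and 5, with a common $\delta\le\|J^>\|_2$. Use the same times $t_i$. At each site, use the same coin to choose the branch of Draw, and the same uniform variable to draw from the local approximation.

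Write $X^{<i}$ for $X$ restricted to $\{j:t_j<t_i\}$, and define $Y^{<i}$ likewise. By tightness, $p_i$ and $p_i^L$ extend continuously to infinite pinnings. Put
$$D_i=|p_i(Y^{<i})-p^L_i(Y^{<i})|.$$
Both local approximations have error at most $\delta/8$. Given $t$ and the seeds at earlier sites, the probability that $X_i\ne Y_i$ is therefore at most
$$2\delta+D_i+\sum_{j:\,t_j<t_i}\Psi_{ij}1\{X_j\ne Y_j\}.$$

Take expectations given $t$, and iterate this inequality. A path of $m$ steps has decreasing times with probability at most $1/(m+1)!$, so the expected remainder tends to zero. Applying Cauchy–Schwarz to each term gives
$$P(X_0\ne Y_0)\le\big(2\delta+(ED_0^2)^{1/2}\big)\sum_{m\ge0}\frac{(2\chi)^m}{\sqrt{(m+1)!}}. \tag{19}$$

It remains to bound $ED_0^2$. Given $t$, the field $Y$ has law $\mu^L$. Apply the chain rule for relative entropy in a cube $U$, in the order given by $t$, and then Pinsker's inequality. By tightness, restricting $Y^{<i}$ to $U$ has a vanishing effect on $D_i$ when $i$ is far from the boundary. Thus
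$$\mathrm{KL}(\mu_U^L\,\|\,\mu_U)\ge\tfrac12|U|\,ED_0^2-o(|U|).$$
By (16) for the two models,
$$\mathrm{KL}(\mu_U^L\,\|\,\mu_U)+\mathrm{KL}(\mu_U\,\|\,\mu_U^L)=\frac\beta2|U|\sum_xJ^>(x)(G-G^L)(x)+o(|U|).$$
Now (18) and Young's inequality give $ED_0^2\le\beta^2\chi^2\|J^>\|_2^2$. Substituting in (19) proves the upper bound. For power laws, $\|J^>\|_2\asymp L^{d/2-\alpha}$.

### Lower bound

Let $J(x)\asymp|x|^{-\alpha}$. The constants below do not depend on $L$. Put
$$U=[-3L,3L]^d\cap\mathbb Z^d,\qquad h=|U|^{-1/2}1_U,\qquad Z=\sum_xh_x\sigma_x,\qquad d_k=\mu(Z^{2k})-\mu^L(Z^{2k}).$$
Griffiths' inequality gives $d_k\ge0$ for all $k$. Summing the lower bound in (18) over pairs in $U$ gives $d_1\ge c_2L^{d-\alpha}$.

Let $\langle\cdot\rangle_{u,h}$ denote the interpolating model in the field $h$. Integrating the GHS inequality in the field gives
$$0\le\langle\sigma_y\rangle_{u,h}\le(G*h)(y),\qquad \langle e^Z\rangle_{u,0}\le e^{\chi/2}.$$
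GHS also gives $\langle\sigma_y\sigma_z\rangle_{u,h}-\langle\sigma_y\sigma_z\rangle_{u,0}\le\langle\sigma_y\rangle_{u,h}\langle\sigma_z\rangle_{u,h}$. Since $\|G*h\|_2\le\chi$,
$$\frac d{du}\langle e^Z\rangle_{u,0}
=\beta\langle e^Z\rangle_{u,0}\sum_{\{y,z\}}J^>(y-z)\big(\langle\sigma_y\sigma_z\rangle_{u,h}-\langle\sigma_y\sigma_z\rangle_{u,0}\big)
\le\tfrac12\beta e^{\chi/2}\chi^2\|J^>\|_1.$$
Odd moments of $Z$ vanish under both measures, so
$$\sum_{k\ge1}\frac{d_k}{(2k)!}=\mu(e^Z)-\mu^L(e^Z)\le C_2L^{d-\alpha}.$$

For a sufficiently small fixed $\lambda\in(0,1)$, it follows that
$$\mu^L(\cos\lambda Z)-\mu(\cos\lambda Z)\ge\frac{\lambda^2d_1}2-\lambda^4\sum_{k\ge2}\frac{d_k}{(2k)!}\ge c_3L^{d-\alpha}.$$
Changing one spin in $U$ changes $\cos\lambda Z$ by at most $2|U|^{-1/2}$. The left side is therefore at most $2|U|^{1/2}\bar d(\mu,\mu^L)$. Hence $\bar d(\mu,\mu^L)\ge c_4L^{d/2-\alpha}$. ∎
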